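\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{quest}[thm]{Question}

\newcommand{\AAA}{\mathcal{A}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\VVV}{\mathcal{V}}
\newcommand{\WWW}{\mathcal{W}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\step}[1]{\xrightarrow{\,#1\,}}
\DeclareMathOperator{\len}{len}
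\DeclareMathOperator{\re}{Re}

\title{\textbf{Hofstadter's $ab-1$ sequence has density two thirds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the density of the least set of integers that contains $2$ and $3$, and contains $ab-1$ whenever it contains distinct $a$ and $b$.
The problem goes back to Hofstadter and Erd\H{o}s, and Korsky recently showed that the lower density is positive.
We prove that the natural density exists and equals $2/3$, the largest value permitted by an obstruction modulo~$3$.
More precisely, the set has $2x/3-(\kappa+o(1))\,x/\sqrt{\log x}$ elements up to~$x$, for an explicit constant $\kappa\approx0.4016$.
It also contains almost every prime congruent to $2$ modulo~$3$.
The proof studies compositions of affine maps, and then applies a sieve.
\end{abstract}

\section{Introduction}

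Let $\AAA$ be the least set of positive integers that contains $2$ and $3$, and contains $ab-1$ for any two distinct $a,b\in\AAA$. Thus,
\[
\AAA=\{2,\,3,\,5,\,9,\,14,\,17,\,26,\,27,\,33,\,41,\,44,\,50,\,51,\,53,\,\ldots\}.
\]
Erd\H{o}s~\cite{Erdos1977}, who attributed the construction to Hofstadter, asked whether $\AAA$ has positive density.
In the books of Erd\H{o}s and Graham~\cite{EG1980} and Guy~\cite[E31]{Guy2004}, the question is whether $\AAA$ contains almost all integers.
Read literally, this asks too much, as Steinerberger observed (see~\cite{Bloom424}): if neither $a$ nor $b$ is congruent to $1$ modulo~$3$, then nor is $ab-1$. So $\AAA$ avoids a whole residue class.

In this paper, we show that $\AAA$ contains almost all of the remaining integers, and we establish the asymptotic number of exceptions.

\subsubsection*{Eligible integers}

We say that $n$ is \emph{eligible} if $n+1=ab$ for positive integers $a,b\not\equiv1\pmod3$.
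Every element of $\AAA$ other than $2$ is eligible.
Eligibility is a stronger requirement than $n\not\equiv1\pmod 3$. For example, $6$, $12$ and $20$ are not eligible.
The ineligible integers account for the second term in our main result.

\newcommand{\mainText}{%
The set $\AAA$ has natural density $\frac23$. Moreover,
\[
\tfrac23\,x-\big|\AAA\cap[1,x]\big|\;\sim\;\frac{\kappa\,x}{\sqrt{\log x}},
\qquad\text{where}\quad
\kappa=\frac49\Bigg(\frac2{\sqrt3}\prod_{p\equiv2\,(\mathrm{mod}\,3)}\!\Big(1-\frac1{p^2}\Big)\Bigg)^{\!1/2}\approx0.4016 .
\]}
\begin{thm}\label{thmMain}
\mainText
\end{thm}

Here and throughout, $p$ denotes a prime. We deduce Theorem~\ref{thmMain} from the fact that few eligible integers are missing.

\begin{thm}\label{thmEligible}
For each $\veps>0$, the number of eligible $n\leqs x$ that are not in $\AAA$ is $O\big(x/(\log x)^{1-\veps}\big)$.
The number of these that are prime is $O\big(x/(\log x)^{2-\veps}\big)$.
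\end{thm}

An odd prime $p\equiv2\pmod3$ is eligible, since $6$ divides $p+1$. Hence $\AAA$ contains almost every prime in this residue class.

\subsubsection*{Words of irrational size}

A \emph{word} is a finite sequence of letters from the alphabet $\{2,3,5,9,14\}\subset\AAA$.
For a letter $a$, let $f_a(t)=at-1$. For a word $w=a_1\ldots a_n$, we apply the letters from left to right, and write
\[
f_w=f_{a_n}\circ\cdots\circ f_{a_1},\qquad m_w=a_1\cdots a_n,\qquad |w|=\log m_w .
\]
So $f_w$ is an affine map with integer coefficients and slope $m_w$. We call $|w|$ the \emph{size} of~$w$.
If $n\in\AAA$ and $n>14$, then $f_w(n)\in\AAA$, because each value along the way exceeds every letter.
In particular, $f_w(17)\in\AAA$ for every word~$w$.

A word may be pictured as a tiling of a strip by tiles of length $\log2$, $\log3$, $\log5$, $\log9$ and $\log14$.
This resembles the setting of the \emph{irrational enumeration} of Bevan and Cond\'e~\cite{BC2026}.
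They call a class \emph{rational} if all its sizes are integer multiples of a single number, and \emph{irrational} otherwise.
The distinction matters for us because $16m_w<f_w(17)\leqs17m_w$.
If all the slopes are powers of one large integer, then the values $f_w(17)$ miss most of the number line.

\subsubsection*{Dirichlet generating functions}

The \emph{Dirichlet generating function} of a class $\WWW$ of words is
\[
F_\WWW(s)=\sum_{w\in\WWW}e^{-s|w|}=\sum_{w\in\WWW}m_w^{-s}.
\]
The central idea of~\cite{BC2026} is that irrationality can leave such a series with only one singularity on its line of convergence, and that the class then grows smoothly.
We use their result in the following form. It belongs to the Wiener--Ikehara family of Tauberian theorems (see also Delange~\cite{Delange1954}).

\begin{prop}[{\cite[Proposition~13]{BC2026}}]\label{propTauberian}
Let $F(s)=\sum_\lambda a_\lambda e^{-\lambda s}$ be a generalised Dirichlet series with nonnegative coefficients and abscissa of convergence $\mu>0$.
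If $F(s)=h(s)/(s-\mu)^\alpha$, where $\alpha>0$, the function $h$ is analytic on $\{s:\re s\geqs\mu\}$ and $h(\mu)\neq0$, then
\[
\sum_{\lambda\leqs x}a_\lambda\;\sim\;\frac{h(\mu)}{\mu\,\Gamma(\alpha)}\,e^{\mu x}x^{\alpha-1}.
\]
\end{prop}

With $\alpha=1$, this lets us reach integers of every magnitude. With $\alpha=\frac12$, it gives the second term in Theorem~\ref{thmMain}.

\subsubsection*{A nearly full progression}

Our study of words leads to an arithmetic progression that is contained in $\AAA$, apart from a sparse family of subprogressions.

\begin{prop}\label{propProgression}
There exist positive integers $H$ and $M$ having no prime factor greater than~$7$, with $210\mid M$, an integer $c$, constants $\eta\in(0,\frac14)$ and $C\geqs1$, and sets $Z_j\subseteq\bbZ/M^j\bbZ$ satisfying
\begin{equation}\label{eqSparse}
\sum_{j\geqs1}|Z_j|\,M^{-(1-\eta)j}\leqs\tfrac1{100},
\end{equation}
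with the following property.
Call $n$ \emph{good} if $n\bmod M^j\notin Z_j$ for every $j\geqs1$ with $M^j\leqs Cn$.
Then $Hn-c\in\AAA$ for every sufficiently large good~$n$.
\end{prop}

This is strong enough to place a positive proportion of the primes in~$\AAA$.
We then use these primes as multipliers to reach the rest of the eligible integers.

\subsubsection*{Context}

The study of integer sets closed under affine maps was initiated by Klarner and Rado~\cite{KR1974}.
See Lagarias~\cite{Lagarias2016} for its history, and Shamazov and Talambutsa~\cite{ST2025} and Kalmynin~\cite{Kalmynin2026} for recent work on density.
Hofstadter's question is Problem~424 in Bloom's list of Erd\H{o}s problems~\cite{Bloom424}, and $\AAA$ is entry A005244 in the OEIS~\cite{OEIS}.

The closest earlier result is due to Korsky~\cite{Korsky2026}, who proved that $\AAA$ has positive lower density.
He constructs a rational class of words, whose slopes are powers of $q=2^{31}3^{26}5^{11}7$, and the resulting lower bound is less than $1/q$.
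To our knowledge, even the existence of the natural density has remained open.

We owe a good deal to Korsky's paper: the alphabet, the starting value $17$, the coding of words by intervals, and the idea of controlling the prime factorization of the slope by switching between four rules.
Section~\ref{sectSteering} is a version of his control argument that yields exponential tail bounds.
The new ingredients are the use of an irrational class, a way of forcing many different words to finish with the same slope at the same point, and the sieve argument of Section~\ref{sectSieve}.
The device of driving rational points to a fixed target by cancelling a prime from their denominators, which we use in Proposition~\ref{propReach}, also appears in~\cite{Kalmynin2026}, where it serves to prove that certain sets have density zero.

\subsubsection*{Outline}

Section~\ref{sectWords} is concerned with words, and contains the proof of Proposition~\ref{propProgression}.
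In Section~\ref{sectSieve}, we deduce the two theorems.
That section relies on Section~\ref{sectWords} only through the statement of Proposition~\ref{propProgression}.

\section{Words and packings}\label{sectWords}

To show that $f_w(17)$ takes a prescribed value, it is enough to know the slope of $f_w$ and its value at one other point.
We look for this point in the interval $J=[\frac1{13},1]$.

Let $G$ be the multiplicative group generated by $2$, $3$, $5$ and $7$, and let $\nu:G\to\bbZ^4$ give the vector of exponents.
We abbreviate $\nu(m_w)$ to $\nu(w)$. Its Euclidean norm satisfies $\|\nu(w)\|\leqs|w|/\log2$.
We write $\{t\}$ for the fractional part of $t$, and $\len I$ for the length of an interval~$I$.

\subsection{Packing an interval}

For a word $w$, let $J_w=f_w^{-1}(J)$, an interval of length $(\len J)/m_w$. The five intervals
\[
J_{14}=\big[\tfrac1{13},\tfrac17\big],\quad
J_9=\big[\tfrac{14}{117},\tfrac29\big],\quad
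J_5=\big[\tfrac{14}{65},\tfrac25\big],\quad
J_3=\big[\tfrac{14}{39},\tfrac23\big],\quad
J_2=\big[\tfrac7{13},1\big]
\]
have union $J$. Since $J_{vw}=f_v^{-1}(J_w)$, each $J_v$ is the union of the five intervals $J_{va}$.

A \emph{packing} of a closed interval $I\subseteq J$ is a class $\WWW$ of nonempty words such that the intervals $J_w$, for $w\in\WWW$, lie in $I$, have disjoint interiors and have total length $\len I$, and such that $F_\WWW(s)$ converges for some $s<1$.
Note that $F_\WWW(1)=\len I/\len J$.

\begin{prop}\label{propPacking}
There are constants $\sigma<1$ and $C_0$ such that each closed interval $I\subseteq J$ of positive length has a packing $\WWW$ with $F_\WWW(\sigma)\leqs C_0$.
\end{prop}
\begin{proof}
Build a word $w$ one letter at a time, keeping the midpoint of $I$ in $J_w$, and stop as soon as $\len J_w\leqs\frac12\len I$.
Then $w$ is nonempty, $J_w\subseteq I$ and $\len J_w>\frac1{28}\len I$.
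Place $w$ in $\WWW$, and repeat the process in the closure of each component of $I\setminus J_w$.

After $n$ rounds, at most $2^n$ intervals remain, with total length at most $(27/28)^n$.
By H\"older's inequality, for $0<\sigma<1$ the sum of $(\len J_w)^\sigma$ over the words chosen in the next round is at most $\big(2^{1-\sigma}(27/28)^\sigma\big)^n$.
This is summable if $\sigma$ is close enough to~$1$.
\end{proof}

\subsection{Loops at a rational point}

Let $\tau=\frac{13}{23}$. The map $f_a$ sends $k/23$ to $(ak-23)/23$, so it is easy to check that each of the following four words fixes~$\tau$. We call them the \emph{loops}.
\[
\begin{array}{l|l|l}
\text{word}&\text{successive numerators}&\nu(z_i)\\\hline
z_1=(2,9,9)&13,3,4,13&(1,4,0,0)\\
z_2=(2,14,2,2,5,3)&13,3,19,15,7,12,13&(4,1,1,1)\\
z_3=(2,14,2,3,2,2,2,2,5,3)&13,3,19,15,22,21,19,15,7,12,13&(7,2,1,1)\\
z_4=(3,2,5,2,2,2,2,5,3)&13,16,9,22,21,19,15,7,12,13&(5,2,2,0)
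\end{array}
\]

\begin{obs}\label{obsLoops}
The vectors $\nu(z_i)$ are linearly independent, and the slopes of the loops generate the kernel of the reduction map $G\to(\bbZ/23\bbZ)^\times$.
\end{obs}
\begin{proof}
Since $5$ is a primitive root modulo $23$, the kernel has index $22$.
It contains the four slopes, because the loops fix $\tau$.
The determinant of the four vectors has absolute value~$22$.
\end{proof}

Let $\Theta$ be the set of rationals whose reduced denominator is $23\cdot3^e$ for some $e\geqs0$. This set is dense in~$\bbR$.

\begin{prop}\label{propReach}
For each $t\in\Theta\cap J$ there is a word $w$ such that $f_w(t)=\tau$.
\end{prop}
\begin{proof}
Each $f_a$ maps $\Theta$ into itself without increasing denominators.
We first show that some word takes $t$ into $E=J_3\cup J_9$.
The set $J\setminus E$ consists of the intervals
\[
\big[\tfrac1{13},\tfrac{14}{117}\big),\qquad\big(\tfrac29,\tfrac{14}{39}\big),\qquad\big(\tfrac23,1\big].
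\]
On these we apply $f_{14}$, $f_5$ and $f_2$, respectively, which keeps us in~$J$.
Suppose that the resulting orbit of $t$ never meets $E$.
The maps $f_{14}$, $f_5$, $f_2$ and $f_2\circ f_5$ are expanding, and their fixed points $\frac1{13}$, $\frac14$, $1$ and $\frac13$ are not in $\Theta$.
So none of these four maps can be iterated indefinitely along the orbit.

Suppose the orbit exceeds $\frac13$ at some time.
Since $f_2$ maps $(\frac23,1]$ onto $(\frac13,1]$, the orbit reaches $(\frac13,\frac{14}{39})$.
Now $f_5$ maps this interval into $(\frac23,1]$, and $f_2\circ f_5$ maps it onto $(\frac13,\frac{23}{39})\subset(\frac13,\frac{14}{39})\cup E$.
So $f_2\circ f_5$ is iterated indefinitely, which is impossible.

Hence the orbit stays in $[\frac1{13},\frac{14}{117})\cup(\frac29,\frac13]$, and visits both pieces infinitely often.
But a step from the second piece to the first lands above $f_5(\frac29)=\frac19$, and the next point then exceeds $f_{14}(\frac19)=\frac59$.
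This is again a contradiction.

From a point of $E$, one of $f_3$ and $f_9$ keeps us in $J$ and lowers the power of $3$ in the denominator, if there is one.
By repetition, we arrive at $k/23$ for some $k$ with $2\leqs k\leqs22$.
The following steps lead from each such numerator to~$13$:
\begin{gather*}
2\step{14}5\step{9}22\step{2}21\step{2}19\step{2}15\step{2}7\step{5}12\step{3}13,\\
8\step{5}17\step{2}11\step{3}10\step{3}7,\qquad 16\step{2}9\step{3}4\step{9}13,\\
3\step{9}4,\qquad6\step{5}7,\qquad14\step{2}5,\qquad18\step{2}13,\qquad20\step{2}17.\qedhere
\end{gather*}
\end{proof}

Once at $\tau$, we can use the loops to make several slopes agree.

\begin{prop}\label{propSync}
Let $\theta\in\Theta$, and let $\Lambda$ be a finite set of integers in $G$.
Then there is an integer $H\in G$ such that, for each $\lambda\in\Lambda$ with $\{\lambda\theta\}\in J$, some word $w$ satisfies
\[
f_w(\{\lambda\theta\})=\tau\qquad\text{and}\qquad\lambda m_w=H.
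\]
\end{prop}
\begin{proof}
For each such $\lambda$ we have $\{\lambda\theta\}\in\Theta$, so Proposition~\ref{propReach} provides a word $w_\lambda$ taking $\{\lambda\theta\}$ to $\tau$.
Let $h_\lambda=\lambda m_{w_\lambda}$. Then $h_\lambda\theta\equiv\tau\pmod1$.
Since $23$ divides the denominator of $\theta$, the integers $h_\lambda$ are all congruent modulo $23$.
By Observation~\ref{obsLoops}, we can write $h_\lambda=h\prod_im_{z_i}^{\,n_{\lambda,i}}$ with $n_{\lambda,i}\in\bbZ$, where $h$ is any one of the $h_\lambda$.
Let $n$ be the largest of all these exponents, and append $n-n_{\lambda,i}$ copies of $z_i$ to $w_\lambda$, for each $i$.
The resulting words have the required properties, with $H=h\prod_im_{z_i}^{\,n}$.
\end{proof}

\subsection{Steering the slope}\label{sectSteering}

If $\WWW$ is a packing of $J$, then $F_\WWW(1)=1$. So we can draw a random word from $\WWW$ by giving $w$ probability $1/m_w$.
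Because $F_\WWW$ converges to the left of $1$, the size of this word has a finite exponential moment.
We call $\bbE[\nu(w)]\in\bbR^4$ the \emph{drift} of the packing.

\begin{prop}\label{propDrifts}
There are four packings of $J$ whose drifts are linearly independent.
\end{prop}
\begin{proof}
Let $x$ be large, let $I=[\tau,\tau+\frac13e^{-x}]$, and let $\rho=\len I/\len J$.
For each $i$, let $v_i$ consist of $\floor{x/|z_i|}$ copies of the loop $z_i$.
Then $f_{v_i}(I)\subseteq[\tau,\tau+\frac13]\subset J$. Also $1/m_{v_i}=O(\rho)$, and
\[
\nu(v_i)=x\,\mathbf e_i+O(1),\qquad\text{where }\mathbf e_i=\nu(z_i)/|z_i| .
\]
Using Proposition~\ref{propPacking}, take a packing $\VVV_i$ of $f_{v_i}(I)$, and let $\VVV_0$ be the union of packings of the closures of the two components of $J\setminus I$.
Then
\[
\WWW_i=\VVV_0\cup\{v_iw:w\in\VVV_i\}
\]
is a packing of $J$. If $D_0$ denotes the contribution from $\VVV_0$, then the drift of $\WWW_i$ is
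\[
D_i=D_0+\rho\,\nu(v_i)+\frac1{m_{v_i}}\sum_{w\in\VVV_i}\frac{\nu(w)}{m_w}=D_0+\rho\big(x\,\mathbf e_i+O(1)\big),
\]
the sum being bounded independently of $x$ because $F_{\VVV_i}(\sigma)\leqs C_0$.

Thus $(D_i-D_4)/(\rho x)$ tends to $\mathbf e_i-\mathbf e_4$ as $x\to\infty$, for $i=1,2,3$.
By Observation~\ref{obsLoops}, these three limits form a basis of the hyperplane orthogonal to $(\log2,\log3,\log5,\log7)$, which meets the nonnegative orthant only at the origin.
By compactness, for large $x$ the vectors $D_i-D_4$ also span a hyperplane that meets this orthant only at the origin.
As $D_4$ is nonzero and nonnegative, it lies outside their span.
\end{proof}

Fix such packings $\WWW_1,\ldots,\WWW_4$, with drifts $D_1,\ldots,D_4$.
The cone $\{\sum_i\alpha_iD_i:\alpha_i>0\}$ is open and lies in the nonnegative orthant. So it contains an integer point, and every coordinate of that point is positive.
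Write this point as $\nu(M)$. Then $M$ is an integer in $G$ divisible by $210$.

Let $\Pi$ be the orthogonal projection onto $\nu(M)^\perp$, and define the \emph{tube} of radius $R$ to be
\[
\TTT_R=\{\lambda\in G:\|\Pi\nu(\lambda)\|\leqs R\}.
\]
A tube is invariant under multiplication and division by $M$.
It has only finitely many elements in any compact subinterval of $(0,\infty)$, since bounds on $\Pi\nu(\lambda)$ and $\log\lambda$ together bound $\nu(\lambda)$.

\begin{prop}\label{propSteering}
If $R$ is sufficiently large, then for each $\lambda\in\TTT_R$ there is a packing $\WWW$ of $J$ such that $\lambda m_w\in\TTT_R$ for every $w\in\WWW$.
\end{prop}
\begin{proof}
For nonzero $y\in\nu(M)^\perp$, the four numbers $\langle y,D_i\rangle$ are not all zero, and a linear combination of them with positive coefficients vanishes. So one of them is negative.
By compactness, there is $\gamma>0$ such that for each such $y$ we can choose an index $i(y)$ with $\langle y,D_{i(y)}\rangle\leqs-3\gamma\|y\|$.

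Draw $w$ from $\WWW_{i(y)}$, let $\xi=\Pi\nu(w)$, and let
\[
\Phi=\|y+\xi\|-\|y\|+\beta|w|\;\leqs\;\frac{\langle y,\xi\rangle}{\|y\|}+\frac{\|\xi\|^2}{2\|y\|}+\beta|w| .
\]
If $\beta>0$ is small and $R$ is large, then $\bbE[\Phi]\leqs-\gamma$ whenever $\|y\|>R$.
Moreover, $\Phi=O(|w|)$ uniformly in $y$, and $|w|$ has an exponential moment. So, for small enough $\omega>0$,
\begin{equation}\label{eqSuper}
\bbE\big[e^{\omega\Phi}\big]\leqs1-\omega\gamma+O(\omega^2)\leqs1\qquad\text{whenever }\|y\|>R.
\end{equation}

We now draw words $w_1,w_2,\ldots$ in turn, and write $y_n=\Pi\nu(\lambda m_{w_1}\cdots m_{w_n})$.
The first word is drawn from $\WWW_1$.
We stop at the first time $N\geqs1$ at which $\|y_N\|\leqs R$, and until then we draw $w_{n+1}$ from $\WWW_{i(y_n)}$.
By~\eqref{eqSuper}, the sequence
\[
\exp\big(\omega\|y_n\|+\omega\beta\,|w_1\ldots w_n|\big),\qquad n\geqs1,
\]
stopped at time $N$, is a supermartingale. Its first term has finite mean if $\omega$ is small.
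Since $|w_1\ldots w_n|\geqs n\log2$, it follows that $N$ is almost surely finite and that $\exp(\omega\beta\,|w_1\ldots w_N|)$ has finite mean.

Let $\WWW$ be the class of possible words $w=w_1\ldots w_N$. Each of them satisfies $\lambda m_w\in\TTT_R$.
Where two outcomes first differ, they use different words from the same packing, so their intervals have disjoint interiors.
The outcome $w$ has probability $1/m_w$. Hence $F_\WWW(1)=1$ and $F_\WWW(1-\omega\beta)<\infty$, and $\WWW$ is a packing of~$J$.
\end{proof}

\subsection{Reaching every scale}

The powers of $M$ leave large gaps. Irrationality ensures that a wide tube does not.

\begin{prop}\label{propScales}
If $R$ is sufficiently large, then $\TTT_R$ meets $(y,1.05y]$ for every $y>0$.
\end{prop}
\begin{proof}
The class of words in the letters $2$ and $3$ has Dirichlet generating function $1/(1-2^{-s}-3^{-s})$.
Its abscissa of convergence is the positive root $\mu$ of the denominator, which is a simple pole.
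A pole at $\mu+it$ requires $2^{it}=3^{it}=1$, and so $t=0$, because $\log3/\log2$ is irrational.
By Proposition~\ref{propTauberian}, the number of these words of size at most $\log y$ is asymptotic to a positive multiple of $y^\mu$.
Hence there is $y_0$ such that $(y,1.05y]$ contains an integer $2^a3^b$ whenever $y\geqs y_0$. (This consequence can also be obtained from Kronecker's theorem.)

Take $R$ so large that $\TTT_R$ contains every such integer up to $1.05My_0$.
This deals with $y_0\leqs y\leqs My_0$, and scaling by powers of $M$ gives the rest.
\end{proof}

\subsection{Proving Proposition~\ref{propProgression}}

The plan is to start at an element of the tube determined by the magnitude of $n$, to travel along the tube until we enter a fixed finite set, and to finish with Proposition~\ref{propSync}.
The sets $Z_j$ record the residues for which we might overshoot.

\begin{proof}[Proof of Proposition~\ref{propProgression}]
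Fix a tube $\TTT=\TTT_R$ to which Propositions~\ref{propSteering} and~\ref{propScales} both apply.
Let $U=\TTT\cap[M^b,M^{b+1})$, where $b\geqs0$ is an integer so large that the finitely many elements of $U$ are integers. This is possible because $210\mid M$.
Each element of $\TTT$ is uniquely of the form $uM^{-j}$, with $u\in U$ and $j\in\bbZ$.
For $u\in U$, let $\WWW^u$ be a packing given by Proposition~\ref{propSteering}.
Choose $\eta\in(0,\frac14)$ so that each $F_{\WWW^u}(1-4\eta)$ is finite, and let $C=M^{b+1}$.

\medskip\noindent\emph{The exceptional residues.}
For $k\geqs1$, let $Y_k$ be the set of $t\in[0,1)$ such that, for some $u\in U$, the point $\{ut\}$ lies in $J$ but in no interval $J_w$ with $w\in\WWW^u$ and $m_w\leqs M^{k/2}$.
Each $\WWW^u$ has at most $M^{k/2}$ words with $m_w\leqs M^{k/2}$, and the sum of $1/m_w$ over its other words is $O(M^{-2\eta k})$.
So $Y_k$ is a union of $O(M^{k/2})$ intervals with total length $O(M^{-2\eta k})$. Therefore the set
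\[
Y_k^*=\big\{\floor{M^kt}:t\in Y_k\big\}
\]
has $O(M^{(1-2\eta)k})$ elements.

Given integers $\ell\geqs1$ and $0\leqs h<M^\ell$, let
\[
Z_j(h)=\big\{-r\bmod M^j\;:\;0\leqs r<M^j,\ \ h+M^\ell r\in Y^*_{j+\ell}\big\}.
\]
Then $\sum_h|Z_j(h)|=|Y^*_{j+\ell}|$, so
\[
\frac1{M^\ell}\sum_h\sum_{j\geqs1}|Z_j(h)|\,M^{-(1-\eta)j}\;\ll\;M^{-2\eta\ell}\sum_{j\geqs1}M^{-\eta j},
\]
with an implied constant independent of $\ell$.
Hence we can fix $\ell$ and $h$ so that the sets $Z_j=Z_j(h)$ satisfy~\eqref{eqSparse}.

Choose $\theta\in\Theta$ with $\floor{M^\ell\theta}=h$, so that $0<\theta<1$.
If $n\equiv-r\pmod{M^j}$ with $0\leqs r<M^j$, then $t=\{(\theta-n)/M^j\}$ equals $(\theta+r)/M^j$, and $\floor{M^{j+\ell}t}=h+M^\ell r$. Thus,
\begin{equation}\label{eqAvoid}
n\bmod M^j\notin Z_j\quad\Longrightarrow\quad\{(\theta-n)/M^j\}\notin Y_{j+\ell}.
\end{equation}
Let $H$ be given by Proposition~\ref{propSync} for this $\theta$ and the finite set of integers $\Lambda=\TTT\cap[M^b,M^{b+\ell+1})$. Let $c=H\theta-\tau$.

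\medskip\noindent\emph{The word.}
Suppose that $n$ is large and good. For $\lambda\in G$, let $t_\lambda=\{\lambda(\theta-n)\}$.
The number $\lambda(\theta-n)$ is never an integer, since $23$ divides its denominator.
As $f_w(t)\equiv m_wt\pmod1$, it follows that
\begin{equation}\label{eqStep}
t_\lambda\in J_w\quad\Longrightarrow\quad f_w(t_\lambda)=t_{\lambda m_w}\in J.
\end{equation}
By Proposition~\ref{propScales}, there is $\lambda_0\in\TTT$ such that $16<\lambda_0(n-\theta)\leqs16.8$. Then
\[
t_{\lambda_0}=17-\lambda_0(n-\theta)\in J\qquad\text{and}\qquad 1/n<\lambda_0<M^b.
\]

Suppose we have reached some $\lambda\in\TTT$ with $\lambda_0\leqs\lambda<M^b$ and $t_\lambda\in J$.
Write $\lambda=uM^{-j}$ with $u\in U$. Then $j\geqs1$ and $M^j=u/\lambda\leqs Cn$.
Since $n$ is good, \eqref{eqAvoid} shows that $t=\{(\theta-n)/M^j\}$ is not in $Y_{j+\ell}$.
But $\{ut\}=t_\lambda\in J$, so $t_\lambda\in J_w$ for some $w\in\WWW^u$ with $m_w\leqs M^{(j+\ell)/2}$.
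We apply $w$ and move to $\lambda m_w$.
This lies in $\TTT$, satisfies $2\lambda\leqs\lambda m_w<M^{b+\ell+1}$, and has $t_{\lambda m_w}=f_w(t_\lambda)\in J$ by~\eqref{eqStep}.

After finitely many such moves, we reach some $\lambda\in\Lambda$ with $t_\lambda\in J$.
As $\lambda$ is an integer, $t_\lambda=\{\lambda\theta\}$, and we finish with the word provided by Proposition~\ref{propSync}.
The concatenation $v$ of all the words used satisfies $f_v(t_{\lambda_0})=\tau$ and $\lambda_0m_v=H$. Therefore,
\[
f_v(17)=\tau+m_v(17-t_{\lambda_0})=\tau+H(n-\theta)=Hn-c .
\]
So $Hn-c\in\AAA$.
Finally, $c$ is an integer. Indeed, by~\eqref{eqSparse} at most $x/100+O(x^{1-\eta})$ integers up to $x$ fail to be good, so large good $n$ exist, and $f_v(17)$ is an integer.
\end{proof}

The exceptional residues cannot be removed by enlarging the alphabet. The following fact is not needed later, but explains why we now turn to infinitely many multipliers.

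\begin{obs}
Let $S$ be a finite set of integers greater than $1$. Then each residue class contains a smaller residue class having only finitely many elements in the orbit of $17$ under the maps $t\mapsto at-1$, $a\in S$.
\end{obs}
\begin{proof}
Take a negative integer $-k$ in the given class.
Its successive integer preimages increase strictly and never exceed $0$, so $-k$ is not the image of an integer under any composition of $k+1$ of the maps.
The same is then true of every integer congruent to $-k$ modulo $\prod_{a\in S}a^{k+1}$.
\end{proof}

\section{Sieving the missing integers}\label{sectSieve}

We fix the data of Proposition~\ref{propProgression}.
The words $(14,5,2,3,3)$, $(5,3,3,14,2)$ and $(14,9,2,5)$ give the maps $1260t-121$, $1260t-367$ and $1260t-106$. So, if
\[
Q=1260H,\qquad r_1=-1260c-121,\qquad r_2=-1260c-367,\qquad r_3=-1260c-106,
\]
then
\begin{equation}\label{eqThree}
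Qk+r_1,\ \ Qk+r_2,\ \ Qk+r_3\ \in\ \AAA\qquad\text{for every large good }k.
\end{equation}
Both $Q$ and $M$ have exactly the prime factors $2$, $3$, $5$ and $7$.
Note that $r_1$ and $r_2$ are coprime to $Q$, and that $\gcd(r_3,1260)=2$.

\subsection{Thin sets}

We require the following form of the upper bound sieve.

\begin{prop}\label{propSieve}
Fix integers $L\geqs1$ and $k\geqs0$. Let $X$ be large, let $z\leqs X^{1/(2k+2)}$, and for each $p\leqs z$ let $\Omega_p$ be a set of at most $L$ residues modulo $p$.
In any interval of length $X$, the number of integers $n$ such that $n\bmod p\in\Omega_p$ for at most $k$ primes $p\leqs z$ is
\[
\ll_{L,k}\;X(\log\log X)^k\exp\Big(-\sum_{p\leqs z}\frac{|\Omega_p|}p\Big).
\]
\end{prop}
\begin{proof}
The case $k=0$ is standard (see~\cite[Theorem~2.2]{HR1974}).
In general, fix the primes for which $n\bmod p\in\Omega_p$, with product $d$, and fix $n$ modulo $d$ in one of at most $L^k$ ways.
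Apply the case $k=0$, with the remaining primes, to this progression, which has $X/d+O(1)$ terms, where $X/d\geqs z^2$.
Omitting the divisors of $d$ changes the sum over $p$ by $O(1)$, and the sum of $1/d$ over all choices is $O((\log\log X)^k)$.
\end{proof}

We say that linear forms $\psi_i(n)=u_in+v_i$, for $1\leqs i\leqs L$, with integer coefficients are \emph{$(X,\delta)$-admissible} if
\[
1\leqs u_i\leqs X^\delta,\qquad|v_i|\leqs X^\delta,\qquad\gcd(u_i,210)=1,
\]
and the $L$ ratios $(v_i+1)/u_i$ are distinct.
A set $\BBB$ of positive integers is \emph{thin} if, for each $K>0$, there exist $L\geqs1$ and $\delta\in(0,\frac12]$ such that
\begin{equation}\label{eqThin}
\big|\{1\leqs n\leqs X:\psi_1(n),\ldots,\psi_L(n)\in\BBB\}\big|\;\ll\;X(\log X)^{-K},
\end{equation}
uniformly for large $X$ and $(X,\delta)$-admissible forms $\psi_1,\ldots,\psi_L$.
By the pigeonhole principle, a finite union of thin sets is thin.

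When verifying~\eqref{eqThin}, we ignore those $n\leqs X^{3/4}$, and we use the notation
\[
z=\exp\big((\log X)^{1/2}\big),\qquad j_0=\floor{(\log X)^{1/4}},\qquad
\Delta=\prod_iu_i\prod_{i<j}\big(u_j(v_i+1)-u_i(v_j+1)\big).
\]
For the remaining $n$ we have $\psi_i(n)>z^2$.
If $p\nmid\Delta$, then each $\psi_i+1$ has exactly one root modulo $p$, and these $L$ roots are distinct.
Since $0<|\Delta|\leqs X^{O(L^2)}$, the sum of $1/p$ over the primes dividing $\Delta$ is $O(\log\log\log X)$ for fixed~$L$.

\subsection{Primes in $\AAA$}

\begin{prop}\label{propPrimes}
There is a constant $c_0>0$, independent of $L$, for which the following holds when $X$ is large in terms of $L$.
Let $r\in\{r_1,r_2\}$, and for each $j$ let $Z_j\subseteq Z_j'\subseteq\bbZ/M^j\bbZ$ with $|Z'_j|\leqs3|Z_j|$.
Let $\PPP$ be the set of primes $p=Qk+r$ in $\AAA\cap(7,z]$ such that $p\nmid\Delta$ and $k\bmod M^j\notin Z'_j$ for all $j\leqs j_0$. Then
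\[
\sum_{p\in\PPP}\frac1p\;\geqs\;c_0\log\log X .
\]
\end{prop}
\begin{proof}
Let $\exp((\log X)^{1/3})\leqs y\leqs z/2$.
By the prime number theorem for the fixed modulus $Q$, there are $(1+o(1))\,y/(\vphi(Q)\log y)$ primes $p=Qk+r$ in $(y,2y]$.
Discard those for which $k\bmod M^j\in Z_j'$ for some $j$ with $M^j\leqs Cy$.

The Brun--Titchmarsh inequality~\cite[Theorem~2]{MV1973} states that an interval of length $y>q$ contains at most $2y/(\vphi(q)\log(y/q))$ primes from any reduced class modulo $q$.
Since $\vphi(QM^j)=\vphi(Q)M^j$, it follows from~\eqref{eqSparse} that those $j$ with $QM^j\leqs\sqrt y$ remove at most
\[
\sum_j\frac{12\,|Z_j|\,y}{\vphi(Q)M^j\log y}\;\leqs\;\frac{0.12\,y}{\vphi(Q)\log y}
\]
primes. The other $j$ remove at most $\sum_j3|Z_j|(y/M^j+1)\ll y^{1-\eta/2}$.
So at least $y/(2\vphi(Q)\log y)$ primes survive.

For each survivor we have $k\leqs y$, so $k$ is good and $p\in\AAA$ by~\eqref{eqThree}. Also $M^{j_0}\leqs Cy$. So the survivor is in $\PPP$ unless it divides $\Delta$.
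Summing over dyadic intervals shows that the survivors have reciprocal sum $\gg_Q\log\log X$, of which the divisors of $\Delta$ account for only $O(\log\log\log X)$.
\end{proof}

\subsection{Spreading through the residue classes}

For an integer $a$, let $\BBB(a)$ be the set of positive integers congruent to $a$ modulo $Q$ that are not in~$\AAA$.
We begin with two thin sets of this form.

\begin{prop}\label{propBase}
If $r\in\{r_1,r_3\}$, then $\BBB(r_1r-1)$ is thin.
\end{prop}
\begin{proof}
Given $K$, take $L\geqs K/c_0$ and $\delta=\eta$.
Split the integers $n$ into classes modulo $Q_0=QM^{j_0}$.
We need only consider the classes on which $\psi_i(n)+1\equiv r_1r\pmod Q$ for every~$i$.

Fix such a class, and an index $i$. For $j\leqs j_0$, the congruence
\[
(Qk+r_1)(Qk'+r)\equiv\psi_i(n)+1\pmod{QM^j}
\]
is a relation between residues $k$ and $k'$ modulo $M^j$, and is the same for every $n$ in the class.
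Each $k$ is related to exactly one $k'$, since $Qk+r_1$ is coprime to $QM^j$.
Each $k'$ is related to at most two $k$, since $\gcd(Qk'+r,M^j)\leqs2$.
For $j\leqs j_0$, form $Z_j'$ from $Z_j$ by adding every $k$ that is related to some $k'\in Z_j$. For $j>j_0$, let $Z_j'=Z_j$.
Let $\PPP_i$ be the resulting set of primes $Qk+r_1$ in Proposition~\ref{propPrimes}.
If $n$ is in our class and $p\in\PPP_i$ divides $\psi_i(n)+1$, then
\begin{equation}\label{eqCofactor}
\psi_i(n)+1=p\,(Qk'+r),\qquad\text{where $k'\bmod M^j\notin Z_j$ for all $j\leqs j_0$}.
\end{equation}

Consider first those $n$ for which no $\psi_i(n)+1$ has a prime factor in the corresponding set $\PPP_i$.
The roots of the forms $\psi_i+1$ are distinct modulo each of these primes.
So, by Proposition~\ref{propSieve}, the class contains $O\big((X/Q_0)(\log X)^{-c_0L}\big)$ such $n$.
Over all classes, this totals $O(X(\log X)^{-K})$.

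Every other $n$ counted in~\eqref{eqThin} satisfies~\eqref{eqCofactor} for some $i$ and some $p\in\AAA\cap(7,z]$ not dividing $\Delta$.
The cofactor $Qk'+r$ exceeds $z$, so it is different from $p$. Since $\psi_i(n)\notin\AAA$, the cofactor is not in $\AAA$, and by~\eqref{eqThree}, $k'$ is not good.
Hence $k'\bmod M^j\in Z_j$ for some $j>j_0$ with $M^j\leqs Ck'\ll X^{1+\eta}$.
Given $i$, $p$, $j$ and this residue, $n$ is determined modulo $pM^j$, because $u_i$ is coprime to $pM$.
By~\eqref{eqSparse}, the total number of these $n$ is at most
\[
L\sum_{p\leqs z}\sum_j|Z_j|\Big(\frac X{pM^j}+1\Big)\;\ll\;XM^{-\eta j_0}\log\log X+zX^{1-\eta^2}\;\ll\;X(\log X)^{-K}.\qedhere
\]
\end{proof}

Next we show that thinness passes from one class to another.

\begin{prop}\label{propSpread}
If $\BBB(a)$ is thin and $r\in\{r_1,r_2\}$, then $\BBB(ra-1)$ is thin.
\end{prop}
\begin{proof}
Given $K$, let $L_0$ and $\delta_0$ be parameters for which $\BBB(a)$ satisfies~\eqref{eqThin} with exponent $K+1$.
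Take $L\geqs(K+1)/c_0$ and $\delta=\delta_0/2$.
Let $\PPP$ be the set of primes in Proposition~\ref{propPrimes} for this $r$, with $Z_j'=Z_j$.

By Proposition~\ref{propSieve}, the number of $n\leqs X$ for which every $\psi_i(n)+1$ has fewer than $L_0$ distinct prime factors in $\PPP$ is
\[
\ll X(\log\log X)^{LL_0}(\log X)^{-c_0L}\ll X(\log X)^{-K}.
\]

For any other $n$, some $\psi_i(n)+1$ is divisible by a product $d$ of $L_0$ distinct primes from $\PPP$.
Fix $i$ and $d$, and note that $d\leqs z^{L_0}=X^{o(1)}$.
Then $n=n_0+dn'$, where $n_0\in[0,d)$ is determined and $1\leqs n'\leqs X/d$.
For each $p\mid d$, define
\[
\psi'_p(n')=\frac{\psi_i(n_0+dn')+1}p=\frac{u_id}p\,n'+\frac{\psi_i(n_0)+1}p .
\]
The coefficients of these $L_0$ forms are integers of absolute value at most $3dX^\delta$, and the leading coefficients are coprime to $210$.
The associated ratios $(\psi_i(n_0)+1+p)/(u_id)$ are distinct.
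So the forms are $(X/d,\delta_0)$-admissible when $X$ is large.

Suppose $\psi_i(n)\in\BBB(ra-1)$. Then each $\psi_p'(n')$ is congruent to $a$ modulo $Q$ and exceeds $p$.
It cannot be in $\AAA$, since $p\in\AAA$ and $p\,\psi'_p(n')-1=\psi_i(n)$. Thus all $L_0$ values lie in $\BBB(a)$.
This happens for $O\big((X/d)(\log X)^{-K-1}\big)$ values of $n'$.
The sum of $1/d$ is $O((\log\log X)^{L_0})$, and the result follows.
\end{proof}

\begin{prop}\label{propAllThin}
The set $\BBB=\{n\geqs1:n\not\equiv1\ (\mathrm{mod}\ 3),\ n\notin\AAA\}$ is thin.
\end{prop}
\begin{proof}
Let $S$ be the set of $a\in\bbZ/Q\bbZ$ for which $\BBB(a)$ is thin.
By Proposition~\ref{propSpread}, the permutations $g_1(a)=r_1a-1$ and $g_2(a)=r_2a-1$ map $S$ into itself. Since $S$ is finite, so do their inverses.
Now
\[
g_2(g_1(a))-g_1(g_2(a))=r_1-r_2=246=6\cdot41 ,
\]
so $S$ is invariant under translation by $246$. As $\gcd(246,Q)=6$, it is a union of classes modulo~$6$.

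Modulo $6$, we have $r_1\equiv5$ and $r_3\equiv2$.
So Proposition~\ref{propBase} shows that $S$ contains the classes $0$ and $3$, and $g_1$ maps these to the classes $5$ and $2$.
Hence $\BBB$ is a finite union of thin sets.
\end{proof}

\subsection{Proving Theorems~\ref{thmMain} and~\ref{thmEligible}}

If an eligible $n$ is missing from $\AAA$, then many factorizations of $n+1$ must fail at once. Thinness makes this rare, unless $n+1$ has unusually few prime factors.

\begin{proof}[Proof of Theorem~\ref{thmEligible}]
We count the integers $m\leqs x$ for which $m-1$ is eligible and not in $\AAA$. We may ignore the $O(\sqrt x)$ squares.
Fix an integer $k>\max(4,8/\veps)$.
Let $L_0$ and $\delta$ be parameters for which the set $\BBB$ of Proposition~\ref{propAllThin} satisfies~\eqref{eqThin} with $K=4k$, and let $L=2L_0$.

Let $y_i=\exp((\log x)^{i/k})$, and consider the intervals $I_i=(y_i,y_{i+1}]$ for $1\leqs i\leqs k-2$.
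By Mertens' theorem, the primes in each have reciprocal sum $\frac1k\log\log x+O(1)$.
Call $I_i$ \emph{rich} for $m$ if it contains at least $4(L+1)$ distinct prime factors of~$m$.

Suppose first that at most two intervals are rich.
Choose $k-4$ intervals that are not, and apply Proposition~\ref{propSieve} with $\Omega_p=\{0\}$ for the primes in them, and $\Omega_p$ empty otherwise.
The number of these $m$ is
\[
\ll x(\log\log x)^{O(1)}(\log x)^{-1+4/k}\ll x(\log x)^{-1+\veps}.
\]
If, in addition, $m-1$ is a prime greater than $y_{k-1}$, then we may take $\Omega_p=\{0,1\}$ instead. This gives the exponent $-2+8/k$, and so the bound $O(x(\log x)^{-2+\veps})$.

It remains to show that only $O(x/(\log x)^2)$ of our $m$ have three rich intervals.
For such an $m$, there are rich intervals $I_i$ and $I_{i'}$ with $i'\geqs i+2$.
Fix $i$ and $i'$, and let $Y=y_{i'}$. For large $x$ we have $y_{i+1}^{\,L}\leqs Y^\delta$.

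Write $m=ab$ with $a,b\not\equiv1\pmod3$.
We may assume that both $a$ and $b$ have a prime factor greater than $Y$.
Indeed, if one of them has none, then the other has at least three.
Given two of these three primes, either one of them or their product is congruent to $1$ modulo $3$, and this divisor can be transferred.

By the pigeonhole principle, there are distinct primes $p_0,\ldots,p_L\in I_i$ that are congruent to each other modulo $3$ and all divide the same factor, say $b$. Let
\[
P=p_1\cdots p_L,\qquad d=ap_0,\qquad e=b/(p_0P).
\]
Then $d,e>Y$, and we have the $L$ factorizations
\[
m=(p_jd)\cdot\big((P/p_j)\,e\big),\qquad1\leqs j\leqs L .
\]
Since $p_0p_j\equiv1\pmod3$, the two factors are congruent to $a$ and $b$ modulo $3$.
They are distinct, and $m-1\notin\AAA$, so at least one of them lies in $\BBB$.
Thus, either $p_jd\in\BBB$ for $L_0$ values of $j$, or $(P/p_j)e\in\BBB$ for $L_0$ values of~$j$.

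In the first case, fix $p_1,\ldots,p_L$, $e$ and these values of $j$, and let $X=x/(eP)$. Then $Y<d\leqs X$.
The forms $n\mapsto p_jn$ are $(X,\delta)$-admissible, so there are $O(X(\log Y)^{-4k})$ possibilities for $d$.
The second case is the same, with $d$ fixed in place of $e$, and with the forms $n\mapsto(P/p_j)n$.
Summing over the fixed quantities, and using $\log Y\geqs(\log x)^{1/k}$, the number of these $m$ is
\[
\ll x\,(\log x)(\log\log x)^L(\log Y)^{-4k}\ll x/(\log x)^2 .\qedhere
\]
\end{proof}

All that is left is to enumerate the ineligible integers. For convenience, we repeat the statement of the main theorem.

\medskip\noindent\textbf{Theorem~\ref{thmMain}.} {\itshape\mainText}

\begin{proof}
Let $\NNN$ be the set of positive integers all of whose prime factors are congruent to $1$ modulo~$3$.
No $n\equiv1\pmod3$ is eligible. Suppose that $n\not\equiv1\pmod3$, and let $m=n+1$.
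If $9\mid m$, then $m=3\cdot(m/3)$ shows that $n$ is eligible.
If $m$ has a prime factor $p\equiv2\pmod3$, then so does $m=p\cdot(m/p)$.
Otherwise $m\in\NNN\cup3\NNN$. In that case, every factorization of $m$ has a factor in $\NNN$, so $n$ is not eligible.
Hence, by Theorem~\ref{thmEligible},
\begin{equation}\label{eqReduction}
\tfrac23\,x-\big|\AAA\cap[1,x]\big|=\big|\NNN\cap[1,x]\big|+\big|\NNN\cap[1,x/3]\big|+O\big(x/(\log x)^{1-\veps}\big).
\end{equation}

Counting $\NNN$ is a classical problem of the type solved by Landau.
If $m\in\NNN$ is given size $\log m$, then the Dirichlet generating function of $\NNN$ is $F(s)=\prod_{p\equiv1\,(\mathrm{mod}\,3)}(1-p^{-s})^{-1}$.
Let $\chi$ be the nonprincipal character modulo~$3$. Comparing Euler products gives
\[
(s-1)F(s)^2=(s-1)\zeta(s)\,L(s,\chi)\,(1-3^{-s})\prod_{p\equiv2\,(\mathrm{mod}\,3)}(1-p^{-2s}).
\]
The right side is analytic and nonzero for $\re s\geqs1$, so it has an analytic square root $h(s)$ there, positive on the real axis.
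Thus $F(s)=h(s)/(s-1)^{1/2}$, and since $L(1,\chi)=\pi/(3\sqrt3)$,
\[
h(1)^2=\frac{2\pi}{9\sqrt3}\prod_{p\equiv2\,(\mathrm{mod}\,3)}(1-p^{-2}).
\]
Proposition~\ref{propTauberian}, with $\mu=1$ and $\alpha=\frac12$, now yields
\[
\big|\NNN\cap[1,x]\big|\;\sim\;\frac{h(1)}{\sqrt\pi}\,\frac x{\sqrt{\log x}} .
\]
Substituting into~\eqref{eqReduction}, with $\veps<\frac12$, gives the result with $\kappa=\frac43h(1)/\sqrt\pi$.
\end{proof}

We do not know whether the first bound in Theorem~\ref{thmEligible} is close to the truth, and we end with this problem.

\begin{quest}
Is the number of eligible $n\leqs x$ that are not in $\AAA$ equal to $x/(\log x)^{1+o(1)}$?
\end{quest}

\end{document}
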